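\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathfrak R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\bT}{\mathbb T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The solvable Baer--Suzuki theorem for all elements]
{The solvable Baer--Suzuki theorem for elements of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

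\begin{abstract}
We determine all elements $g$ of a finite group $G$ such that $\gen{g,g^x}$ is solvable for every $x\in G$. As a consequence, such an element of a finite or linear group has $g^{12}$ in the solvable radical, and the exponent $12$ is best possible. The main step settles the cases of orders $4$ and $8$ in almost simple groups, which were left open by Guest.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Baer--Suzuki theorem, an element $g$ of a finite group lies in the nilpotent radical exactly when all the subgroups $\gen{g,g^x}$ are nilpotent. Let us call an element $g$ of a group $G$ \emph{pairwise solvable} if $\gen{g,g^x}$ is solvable for all $x\in G$. Gordeev, Grunewald, Kunyavski\u\i\ and Plotkin, and independently Guest, found the following analogue for the solvable radical $\RR(G)$.

\begin{theorem}[\cite{GGKP2}, \cite{Gu1}]\label{th:old}
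A pairwise solvable element of prime order $>3$ of a finite group $G$ lies in $\RR(G)$.
\end{theorem}

For elements of unrestricted order, membership in $\RR(G)$ is detected by four conjugates \cite{FGG}, \cite{GGKP1}. It is not detected by two, since every involution is pairwise solvable. This leaves the following question.

\begin{problem}\label{pr}
Describe all pairwise solvable elements of a finite group.
\end{problem}

An automorphism $g$ of a simple group $L$ is called pairwise solvable if it is so in $L\gen g$. A pseudoreflection is a nonidentity diagonalizable linear map which is trivial on a hyperplane.

\begin{defn}
An automorphism $g$ of a simple group $L$ is \emph{exceptional} if, up to isomorphism, one of the following holds:
\begin{itemize}
\item[(E1)] $L$ is a group of Lie type over $\F_3$, not a Ree group, and $g$ is a long root element, or $L=G_2(3)$ and $g$ is a short root element;
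\item[(E2)] $L=PSU_n(2)$, $n\ge4$, and $g$ is induced by a pseudoreflection of order $3$;
\item[(E3)] $L=P\Omega_8^+(q)$, $q\le 3$, and $g$ is a graph automorphism of order $3$ with $C_L(g)\cong G_2(q)$;
\item[(E4)] $L=PSU_n(3)$, $n\ge3$, and $g$ is induced by a pseudoreflection of order $4$.
\end{itemize}
\end{defn}

The next theorem is due to Guest \cite[Theorem A*]{Gu1}. Case (E3) is missing from his list and was supplied by Revin and Zavarnitsine \cite{RZ2}.

\begin{theorem}\label{th:odd}
A pairwise solvable automorphism of odd prime order of a simple group is of type {\rm (E1)}, {\rm (E2)} or {\rm (E3)}.
\end{theorem}

In the preprint \cite{Gu2}, Guest went on to exclude automorphisms of orders $6$ and $9$. He left the $2$-elements open, expecting a short list of exceptions of order $4$ and none of order $8$. Our main result confirms this and solves Problem \ref{pr} for all finite groups.

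\begin{theorem}\label{th:main}
Let $G$ be a finite group. An element $g\in G$ is pairwise solvable if and only if, for every simple direct factor $L$ of the socle of $G/\RR(G)$, either $g^2$ centralizes $L$, or $g$ normalizes $L$ and induces on it an exceptional automorphism.
\end{theorem}

Thus Theorem \ref{th:old} extends to all orders as follows.

\begin{corol}\label{cor:12}
If $g$ is a pairwise solvable element of a finite or linear group $G$, then $g^{12}\in\RR(G)$. No smaller positive exponent has this property.
\end{corol}

\begin{corol}\label{cor:two}
Any two pairwise solvable elements of a finite group, conjugate or not, generate a solvable subgroup.
\end{corol}

\begin{remark}
The proof uses the classification of finite simple groups and published data on these groups, but no new computer calculations. The treatment of orders $4$ and $8$ does not depend on Theorem \ref{th:odd}. Since \cite{Gu2} predates the correction in \cite{RZ2}, we also give an independent proof of Guest's result on orders $6$ and $9$.
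\end{remark}

\begin{remark}
Our induction through parabolic and reductive subgroups follows the pattern of \cite{GS}, \cite{GGKP2} and \cite{Gu1}. The use of a torus with a unique maximal overgroup is taken from \cite[Section 6]{GGKP2}.
\end{remark}

\noindent{\it Notational conventions}. Simple groups are finite and nonabelian, unless they are algebraic groups. We write $g^x=x^{-1}gx$. The group $SU_n(q)=SL_n^-(q)$ acts on $\F_{q^2}^n$, and $SL_n^+=SL_n$. In odd characteristic, $i$ is a primitive fourth root of unity. Standard facts on groups of Lie type, including the Lang--Steinberg and Borel--Tits theorems, can be found in \cite{GLS}. Class names, centralizers and maximal subgroups of individual groups are taken from \cite{At}, and for sporadic groups also from \cite{Wi}.

\section{Strategy of proof}\label{sec:strat}

We reduce Theorem \ref{th:main} to the following two statements.

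\begin{theorem}\label{th:four}
A pairwise solvable automorphism of order $4$ of a simple group is of type {\rm (E4)}.
\end{theorem}

\begin{theorem}\label{th:689}
No automorphism of order $6$, $8$ or $9$ of a simple group is pairwise solvable.
\end{theorem}

The reduction needs two lemmas.

\begin{lemma}[{\cite[Lemma 1(a)]{Gu1}}]\label{lem:guest}
Let $G$ be a finite group with $\RR(G)=1$, and let $L$ be a simple factor of its socle. If a pairwise solvable element $g\in G$ does not normalize $L$, then $g^2$ centralizes $L$.
\end{lemma}

\begin{lemma}\label{lem:pairs}
Let $L$ be simple. If each of $a,b\in\Aut L$ is exceptional or has order at most $2$, then $\gen{a,b}$ is solvable.
\end{lemma}

\begin{proof}
Two involutions generate a dihedral group, and if $b^2=1$ then $\gen{a,a^b}$ has index at most $2$ in $\gen{a,b}$. So let $a$ and $b$ be exceptional. Note that (E1) and (E2) give the same elements of $PSp_4(3)\cong PSU_4(2)$. Two elements of type (E1) generate a $3$-group or $SL_2(3)$.

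Let $L=PSU_n(q)$, $q\le3$. Lift $a,b$ to isometries of the natural module $V$ which are trivial on hyperplanes. They act trivially on $V/W$, where $W=[V,a]+[V,b]$ has dimension at most $2$. On $W$ they generate a subgroup of the solvable group $GU_2(q)$ if $W$ is a nondegenerate plane, and a triangular group otherwise.

Finally, let $a$ be of type (E3). The centralizer of $\gen{a,b}$ in the algebraic group of type $D_4$ is a subgroup of $G_2$, and we claim that its dimension is at least $3$. If $b$ is a root element, the dimension is at least $14+18-28$. If $b$ is of type (E3), its centralizer in $Spin_8$ is the stabilizer of a pair of vectors in two $8$-dimensional modules. For the centralizer $G_2$ of $a$, this is a pair of octonions $x,y$. Its orbit has dimension at most $11$, because the norms of $x,y$ and the traces of $x,y,xy$ are independent invariants. This proves the claim.

The connected centralizer is therefore not a torus, so $\gen{a,b}$ centralizes a nontrivial unipotent element of $L$. By the Borel--Tits theorem it normalizes a proper parabolic subgroup. For $q\le3$, a proper parabolic subgroup invariant under triality has solvable normalizer in $\Aut L$.
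\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:two}]
We may assume that $\RR(G)=1$. Powers of a pairwise solvable element are pairwise solvable. By Theorems \ref{th:odd}, \ref{th:four} and \ref{th:689}, a pairwise solvable automorphism of a simple group is thus exceptional or of order at most $2$. With Lemma \ref{lem:guest}, this shows that the condition in Theorem \ref{th:main} is necessary.

Now let $g$ and $h$ both satisfy that condition. It remains to show that $H=\gen{g,h}$ is solvable. On the set of simple factors of the socle, $H$ acts as a quotient of a dihedral group. So it suffices to show that $N_H(L)$ induces a solvable group on each factor $L$.

Join every factor $K$ to $K^g$ and to $K^h$ by an edge, allowing loops. If $K^g\ne K$, the isomorphisms $K\to K^g$ and $K^g\to K$ induced by $g$ are mutually inverse, and likewise for $h$. The component of $L$ in this graph is a cycle, or a path with a loop at each end. In the first case the group induced on $L$ is cyclic. In the second case it is generated by two automorphisms coming from the loops, and Lemma \ref{lem:pairs} applies.
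\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:12}]
If $G$ is finite, $g^{12}$ centralizes the socle of $G/\RR(G)$, so $g^{12}\in\RR(G)$. In $PSU_3(3)\times PSU_3(3)$, an element with components of types (E1) and (E4) is pairwise solvable of order $12$.

Let $G$ be linear of degree $n$, and let $H\ni g$ be a finitely generated subgroup. By Malcev's theorem, $H$ is residually a finite linear group of degree $n$. In each of these quotients the normal closure of $g^{12}$ is solvable, and by Zassenhaus' theorem its derived length is bounded in terms of $n$. The same bound then holds in $H$, and hence in $G$.
\end{proof}

The next observation enlarges the supply of solvable subgroups.

\begin{lemma}\label{lem:key}
Let $g\in G$ be pairwise solvable.

{\rm(a)} If $s\in G$ is an involution, then $\gen{g,s}$ is solvable.

{\rm(b)} If $u\in\gen g$, $c\in C_G(u)$, and $y\in G$ satisfies $y\in\gen{u,u^y}$, then $\gen{g,g^c,y}$ is solvable.
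\end{lemma}

\begin{proof}
In (a), $\gen{g,g^s}$ has index at most $2$. In (b), the solvable group $\gen{g,g^{cy}}$ contains $u$ and $u^y$. Hence it contains $y$ and $g^c$.
\end{proof}

Sections \ref{sec:spor}--\ref{sec:F4} prove Theorem \ref{th:four}, and Section \ref{sec:689} proves Theorem \ref{th:689}. Until the end of Section \ref{sec:F4} we fix a minimal counterexample.

\medskip
\noindent{\bf (MC)} {\it $L$ is a simple group of least order with a nonexceptional pairwise solvable automorphism $g$ of order $4$.}
\medskip

Put
\[
G=L\gen g,\qquad t=g^2,\qquad \cC=\{g^c: c\in C_L(t)\},\qquad A=\gen{\cC}.
\]
Thus $A$ is normal in $C_G(t)$.

\begin{lemma}\label{lem:sec}
Let $K\ne L$ be a $g$-invariant section of $L$ which is a direct product of simple groups. If $t$ does not centralize one of them, then $g$ normalizes it and induces on it an automorphism of type {\rm(E4)}.
\end{lemma}

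\begin{proof}
Apply Lemma \ref{lem:guest} to $K\gen g\le\Aut K$, and then (MC).
\end{proof}

\begin{lemma}\label{lem:inv}
Let $y\in L$ be an element of odd order $r$ inverted by $t$, and let $g_1,g_2\in\cC$.

{\rm(a)} The group $\gen{g_1,g_2,y}$ is solvable.

{\rm(b)} If $r\ge5$ is prime and $\gen{g_1,y}\le M<G$, then $y\in\RR(M)$.

{\rm(c)} If $r$ is prime and $L$ has cyclic Sylow $r$-subgroups, then the group $N_G(\gen y)/C_G(y)$ has an element of order $4$.
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:key}(b) with $u=t$.

(b) Apply Lemma \ref{lem:sec} to $g_1$ and $g_1^y$. On each simple factor of the socle of $M/\RR(M)$, the elements $t$ and $t^y$ act trivially or as reflections in some $GU_n(3)$. A product of two such reflections is a $\{2,3\}$-element. So $y^2=tt^y$ centralizes this socle.

(c) The group $H=\gen{g,y}$ is solvable with cyclic Sylow $r$-subgroups. Hence the image of $\gen y$ in $H/O_{r'}(H)$ is normal, and $g$ acts on it with order $4$. By the Frattini argument, $H=O_{r'}(H)N_H(\gen y)$.
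\end{proof}

\section{Alternating and sporadic groups}\label{sec:spor}

The groups $A_5$ and $A_6$ are covered by Proposition \ref{prop:L2} below.

\begin{lemma}
$L$ is not $A_n$ with $n\ge7$.
\end{lemma}

\begin{proof}
The permutation $g$ has an invariant subset on which its cycle type is $(4,1)$, $(4,2)$ or $(4,4)$. By Lemma \ref{lem:sec}, $n=8$ and the type is $(4,4)$. Then $g$ lies in a subgroup $PSL_2(7)$, contrary to the same lemma.
\end{proof}

\begin{lemma}
$L$ is not sporadic.
\end{lemma}

\begin{proof}
Here $t\in L$. By \cite[Theorem 3.1]{DPZ}, a sporadic group other than the Monster $M$ is generated by two conjugates of any element of order $4$, except for the class $4A$ of $HS$. So $L$ is $M$ or one of the twelve groups with an outer automorphism, and $G=\Aut L$ or $G=HS$.

The involution $t$ inverts a Sylow subgroup of prime order $r\equiv3\pmod4$ in the following cases: $L=O'N$, $r=11$; $t\in2B$ in $J_2$, $HS$, $Suz$ or $HN$, $r=7$; and $t\in2B$ in $M$, $r=19$. These contradict Lemma \ref{lem:inv}(c).

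For $M_{12}$, $M_{22}$, $J_3$, $Fi_{22}$ and $Fi_{24}'$ put $r=5$, and for $t\in2B$ in $He$ put $r=17$. Then $t$ inverts an element of order $r$; here we use that the class $2A$ of $Fi_{22}$ contains no squares from $Fi_{22}.2$ \cite{RZ1}. In these cases no maximal subgroup of $G$ has a radical of order divisible by $r$. This contradicts Lemma \ref{lem:inv}(a),(b).

We are left with $t\in2A$ in $J_2$, $He$, $McL$, $HS$, $HN$, $Suz$ and $M$.

In the first four groups $t$ inverts an element $y$ of order $5$. The Sylow $5$-subgroups have order $25$ in $J_2$ and $He$. In $McL$ and $HS$ they have order $125$, and we take $y$ in $M_{22}$, so that $|C_L(y)|=25$. Every maximal subgroup $X$ of $G$ with $y\in\RR(X)$ satisfies $y\in O_5(X)$ and $32\nmid|X\cap L|$. By Lemma \ref{lem:inv}, therefore, $y\in O_5(\gen{g_1,g_2,y})$ for all $g_1,g_2\in\cC$.

If some $\gen{y,y^{g_1}}$ is a Sylow subgroup, it follows that $A$ normalizes it. Otherwise $A$ normalizes $\gen y$ (for $J_2$, $He$) or $C_L(y)$ (for $McL$, $HS$). In all cases $\gen{A,y}\ne G$, so $32\nmid|A\cap L|$. The group $C_L(t)$ is, respectively,
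\[
2^{1+4}{:}A_5,\qquad 2^2.PSL_3(4).2,\qquad 2.A_8,\qquad 4.2^4{:}S_5 .
\]
Let $C$ be the last term of its derived series. The normal subgroup $A\cap C$ of $C$ has order not divisible by $32$, so it is central. By the three subgroups lemma, $g$ centralizes $C$. For $J_2$, $He$ and $McL$ this is impossible, since $C_G(C)$ has exponent $2$.

For each of $HS$, $HN$, $Suz$ and $M$ we now find $w\in C_L(t)$ such that $g$ normalizes $\gen w$ and $C_L(w)$ contradicts Lemma \ref{lem:sec}.

For $HS$ take $w\in C$ of order $3$. Then $C_L(w)=3\times S_5$.

For $HN$ we have $C_G(t)=4.HS.2$. Every automorphism of $HS$ of order at most $2$ fixes an element of order $3$, so $g$ centralizes some $w\in2.HS$ of order $3$. As $16$ divides $|C_L(w)|$, we have $C_L(w)=3\times A_9$.

For $Suz$ we have $C_G(t)=2^{1+6}.O_6^-(2)$. The image of $g$ in $O_6^-(2)\cong W(E_6)$ is a reflection or a product of three commuting reflections. It inverts an element of order $3$ which is a product of two reflections, so $g$ inverts a preimage $w$ of order $3$. The centralizer of $w$ in $C_L(t)$ has order $2^5\cdot108$, which forces $C_L(w)=3.PSU_4(3)$. Here $t$ is inner on $PSU_4(3)$, whereas the square of an automorphism of type (E4) is not.

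For $M$, the element $g$ lies in the class $4B$ and commutes with an element $w$ of order $17$. Then $C_L(w)=17\times PSL_2(7)$.
\end{proof}

\section{Groups of small Lie rank}\label{sec:small}

\begin{prop}\label{prop:L2}
$L$ is not $PSL_2(q)$.
\end{prop}

\begin{proof}
After inverting $g$ if necessary, its associated field automorphism is $x\mapsto x^{q_0}$, where $q=q_0^k$ and $k\in\{1,2,4\}$.

Suppose $q_0\ne3$, and take an odd prime $r\mid q_0^2-1$. Then $t$ inverts an element $y$ of order $r$. For $t\in PGL_2(q)$ this is seen in the dihedral subgroups of order $2(q\pm1)$. Otherwise $t$ is a field automorphism. It centralizes a subgroup $PSL_2(q_0^2)$, and is conjugate under $PGL_2(q)$ to $ts$ for any involution $s$ of this subgroup, which again gives $y$. A comparison of eigenvalues shows that $N_G(\gen y)$ maps $y$ only to $y^{\pm1}$. This contradicts Lemma \ref{lem:inv}(c).

Let $q_0=3$. If $q=81$, we may assume that $g$ is the standard field automorphism. Then $t$ inverts a unipotent element $y\ne1$ whose fixed point lies in $\mathbb P^1(\F_9)\setminus\mathbb P^1(\F_3)$. By Dickson's list of subgroups, the solvable group $\gen{y,y^g}$ is $A_4$. It is normalized by $g$, so $g^2$ cannot invert its quotient of order $3$, a contradiction.

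If $q=9$, then $G=S_6$ or $M_{10}$. In $S_6$, the element $g$ is a $4$-cycle and lies in $S_5$, contrary to Lemma \ref{lem:sec}. In $M_{10}$, let $y$ of order $5$ be inverted by $t$. All solvable overgroups of $y$ lie in $N_G(\gen y)=5{:}4$, so $\cC\subseteq\{g,g^{-1}\}$ by Lemma \ref{lem:inv}(a). But $|\cC|=16/4=4$.
\end{proof}

\begin{prop}
$L$ is not ${}^2B_2(q)$, ${}^2G_2(q)$ or $G_2(3)$.
\end{prop}

\begin{proof}
The group ${}^2G_2(q)$ has no automorphisms of order $4$. The other two have a single class of involutions, and Lemma \ref{lem:inv}(c) applies with $r\mid q-1$ and $r=7$, respectively.
\end{proof}

\begin{prop}\label{prop:L33}
$L$ is not $PSL_3^{\pm}(3)$.
\end{prop}

\begin{proof}
Let $\gamma$ be the inverse-transpose automorphism, and let $S=C_L(\gamma)=SO_3(3)\cong S_4$. Each coset of $L$ in $\Aut L$ contains exactly one class of nonexceptional elements of order $4$, and this class meets $S\times\gen\gamma$. So we may assume that $g\in S\times\gen\gamma$. Choose a transposition $s\in S$ with $S\le\gen{g,s}$. All involutions of $L$ are conjugate, so some conjugate $h$ of $g$ has $h^2=s$.

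The group $H=\gen{g,h}$ is solvable and contains $S$. Let $N\le L$ be a minimal normal subgroup of $H$. Subgroups of order $7$ or $13$ have normalizers of odd order in $L$. Since $S$ is irreducible and $L$ has $2$-rank $2$, it follows that $N$ is a four-group. Now $C_H(N)$ is a $2$-group and $H/C_H(N)\le S_3$, so $s=h^2\in O_2(H)$. But $s$ inverts an element of order $3$ in $S$.
\end{proof}

\section{General case}\label{sec:gen}

Let $L$ be a group of Lie type over $\F_q$, of characteristic $p$, not isomorphic to any group treated so far. We regard $PSp_4(3)$ as $PSU_4(2)$. Thus $L$ is the socle of $\bG^F$, where $\bG$ is a simple adjoint algebraic group of rank at least $2$ and $F$ is a Steinberg endomorphism. By \cite[Theorem 2.5.4]{GLS}, $g$ extends to a bijective endomorphism of $\bG$ commuting with $F$, uniquely up to powers of $F$. We call $g$ \emph{algebraic} if it extends to an automorphism of the algebraic group $\bG$.

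Let $\bH$ be a closed connected $F$-stable subgroup, and let $\overline\bH$ be the adjoint group of its semisimple quotient. Then $O^{p'}(\overline\bH{}^F)$ is a direct product of groups of Lie type, which we call the \emph{factors} of $\bH$. Lemma \ref{lem:sec} takes the following form.

\begin{lemma}\label{lem:alg}
Suppose that $\bH\ne\bG$ is also $g$-stable, and that $t$ does not centralize a factor $K$ of $\bH$. Then either $K$ is one of the solvable groups $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$, ${}^2B_2(2)$, or $K$ is $PSU_n(3)$ or $G_2(2)$ and $g$ is of type {\rm(E4)} on $K'$. In particular, $q\le3$. \qed
\end{lemma}

\begin{theorem}\label{th:gen}
$L$ is of type ${}^2F_4$.
\end{theorem}

We assume that it is not, and exclude all possibilities for $g$.

\subsection{} Suppose that $g$ is not algebraic. After inverting $g$ if necessary, it extends to a Steinberg endomorphism $\sigma$ such that either
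\begin{itemize}
\item[(I)] $\sigma^4=F$, or
\item[(II)] $t=\sigma^2F^{-1}$ is an algebraic automorphism commuting with $\sigma$.
\end{itemize}
Call $\sigma$ \emph{special} if it interchanges long and short roots.

\begin{lemma}
$\bG$ is of type $B_2$ and $\sigma$ is special.
\end{lemma}

\begin{proof}
Assume not. In case (I) we contradict Lemma \ref{lem:alg} with a $\sigma$-stable subgroup $\bH$. This is the $SL_2$ of the highest root if $\sigma$ is not special. Otherwise it is a Levi subgroup $B_2$ of $F_4$, or the centralizer $A_1\tilde A_1$ of an involution of $\bG^\sigma$ in $G_2$.

Consider case (II). If $q\le3$, then $L=F_4(2)$ and $t\in\bG^\sigma={}^2F_4(2)$. By the description of involutions recalled in Section \ref{sec:F4}, $t$ acts nontrivially on a $\sigma$-stable subgroup $B_2$, contrary to Lemma \ref{lem:alg}. So $q\ge4$. Call a closed connected subgroup \emph{stable} if it is invariant under $\sigma$ and $t$. Lemma \ref{lem:alg} says that
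\begin{equation}\label{eq:triv}
t\text{ acts trivially on }\overline\bH\text{ for every stable }\bH\ne\bG .
\end{equation}
In particular, $t$ normalizes all Borel subgroups of a proper stable parabolic subgroup.

Such a parabolic subgroup exists by the Borel--Tits theorem, because $t$ normalizes a nontrivial $p$-subgroup of $\bG^\sigma$. (For odd $p$, the group $C_\bG(t)^\circ$ is not a torus, as $\bG$ has rank at least $2$.) So there is a stable Borel subgroup.

Suppose that $\gen{\sigma,t}$ is intransitive on the nodes of the Dynkin diagram. By \eqref{eq:triv}, $t$ fixes each node, so $t\in\bG^\sigma$. In the building of $\bG^\sigma$, a chamber adjacent to a stable chamber lies with it in a proper stable parabolic subgroup, and so is stable. Hence $t$ fixes all chambers, which is absurd. Thus $\bG$ is of type $A_2$, or of type $G_2$ with $\sigma$ special.

In type $G_2$, the centralizer of an involution $t'\ne t$ of $\bG^\sigma$ commuting with $t$ violates \eqref{eq:triv}. In type $A_2$, an inner $t$ is conjugate in $\bG^\sigma$ to the permutation matrix $(12)$. If $t$ is outer, one of $\sigma$, $\sigma t$ is split, and in the corresponding group $t$ is conjugate to the inverse-transpose map. In both cases the upper left $SL_2$ violates \eqref{eq:triv}.
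\end{proof}

\begin{lemma}
The automorphism $g$ is algebraic.
\end{lemma}

\begin{proof}
Otherwise $L=Sp_4(q)$ with $\sigma$ special. Here $q=4^m$ in case (I) and $q=2^m\ge8$ in case (II), with $m$ odd. In both cases $5\nmid q-1$.

The element $t$ inverts a conjugate $y$ of an element of order $5$ of $Sp_4(2)'$. Indeed, let $s$ be an involution of $Sp_4(2)'$. In case (I) the field automorphism $t$ is conjugate to $ts$. In case (II) $t$ is conjugate to $s$, whose class is the only $g$-invariant class of involutions. The element $y$ is regular, so $T=C_L(y)$ is a maximal torus.

Let $g_1\in\cC$, and let $H$ be the solvable group $\gen{g_1,y}\cap L$. A proper $g_1$-invariant parabolic subgroup is a Borel subgroup, of order prime to $5$. Hence $O_2(H)=1$. The Sylow subgroups of $L$ of odd order are abelian, so the Fitting subgroup $E$ of $H$ is abelian of odd order. It has at most four weight spaces on the natural module, and $y$ must fix each of them. So $y\in C_H(E)=E$. Thus $y^{g_1}\in T$, and $g_1$ normalizes $T$. We conclude that $A\le N_G(T)$.

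In case (I), $g$ acts nontrivially on $C_L(t)=Sp_4(2^m)$, so $A$ is not solvable, while $N_G(T)$ is. In case (II), $|T|=q^2+1$ and $|N_G(T)\cap C_G(t)|\le8$. But $|C_L(t)|=q^4$, and $C_L(g)=C_{\bG^\sigma}(t)$ has order $q^2$, so $|\cC|=q^2>8$.
\end{proof}

\subsection{} Let $p$ be odd.

\begin{lemma}
We have $g\notin\bG$.
\end{lemma}

\begin{proof}
Suppose that $g\in\bG$. We use Kac coordinates (see \cite{Re}), keeping track of $F$. Let $\bT\ni g$ be an $F$-stable maximal torus, and let $q\equiv\epsilon\pmod4$, where $\epsilon=\pm1$. Then $F$ acts on the characters of $\bT$ as $\epsilon qv$, where $v$ is an automorphism of the root system. Since $F(g)=g$, we have $(v\alpha)(g)=\alpha(g)$ for all roots $\alpha$.

Choose a point $x$ in the real span of the coroots with $4\alpha(x)\in\mathbb Z$ and $\alpha(g)=i^{4\alpha(x)}$ for all $\alpha$. Then $v(x)-x$ is a coweight. So the affine map with linear part $v$ which fixes $x$ permutes the alcoves whose closures contain $x$. The reflections in the walls through $x$ generate a group transitive on these alcoves, and their linear parts generate the Weyl group of $C_\bG(g)^\circ$. By changing $\bT$ we can multiply $v$ by any element of this Weyl group. Hence we may assume that one of these alcoves is preserved.

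We obtain an extended Dynkin diagram $\Delta=\{\alpha_0,\dots,\alpha_n\}$ with the usual marks $m_j$, and integer \emph{labels} $s_j\ge0$, such that
\[
\alpha_j(g)=i^{s_j},\qquad \sum m_js_j=4,
\]
and $v$ is a symmetry of the labelled diagram. Some node is \emph{odd}, that is, has an odd label. Each $v$-invariant subset $J\subsetneq\Delta$ defines a subsystem subgroup $\bG_J$ stable under $F$ and $g$. It is proper unless $\Delta\setminus J$ is a single node of mark $1$.

\medskip
{\bf Step 1.} {\it We have $q=3$, and $v$ fixes every odd node.}

Let $J$ be the $v$-orbit of an odd node. If $J\ne\Delta$, its components have type $A_1$ or $A_2$, and in type $A_2$ the element $g$ has three distinct eigenvalues. So if $\bG_J$ is proper, Lemma \ref{lem:alg} gives $q=3$ and $|J|=1$. There are two other possibilities.

The first is type $A_2$ with labels $(2,1,1)$. Here $q\ge5$ by Proposition \ref{prop:L33}. The element $g$ has eigenvalues $i,1,-i$ and connected centralizer. So it is $\bG^F$-conjugate to an element of $SO_3(q)$, contrary to Lemma \ref{lem:alg}.

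The second is type $A_3$ with labels $(1,1,1,1)$ and $v$ a $4$-cycle. Then $\bG^F=PGL_4^\epsilon(q)$, and a lift $\hat g$ of $g$ has characteristic polynomial $X^4-\lambda$. In a suitable basis, orthonormal if $\epsilon=-1$, it acts by
\[
e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto\lambda e_1 .
\]
The subgroup $SL(\gen{e_1,e_3})SL(\gen{e_2,e_4})$ shows that $q=3$. Since $v^2\ne1$, the eigenvalues of $\hat g$ are not in $\F_9$. So we may assume that $\lambda=i$, and $G=PGU_4(3)$. Let $s$ be the reflection in the vector $e_1+(1+i)e_2+e_3$. The characteristic polynomial of $\hat gs$ is
\[
(X+i)\bigl(X^3+(1-i)X^2+(1+i)X+1\bigr),
\]
and the cubic has no root in $\F_9$. So the solvable group $\gen{g,s}$ has order divisible by $7$. The only maximal subgroups of $G$ of order divisible by $7$ which do not contain $L$ are stabilizers of nonisotropic points \cite[Tables 8.10, 8.11]{BHR}. But $g$ fixes no point.

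\medskip
{\bf Step 2.} {\it $\bG$ is of type $A$.}

Now $n\ge3$, and $F$ acts as $-3v$. Let $J$ be connected and $v$-invariant, contain an odd node, and satisfy $|J|\ge2$ and $\bG_J\ne\bG$. By Lemma \ref{lem:alg}, $g$ is of type (E4) on the factor of $\bG_J$. This means:
\begin{itemize}
\item[$(*)$] $J$ is of type $A$ and is fixed pointwise by $v$. Either the only nonzero label of $J$ is at an end, or its nonzero labels are $1$ and $3$, at adjacent nodes.
\end{itemize}
Suppose that $\bG$ is not of type $A$. The second alternative cannot occur, as no two nodes of mark $1$ are adjacent. Let $\alpha$ be an odd node. If $\alpha$ is not an end of $\Delta$, let $J$ consist of $\alpha$ and its neighbours. If it is an end, let $J$ be the smallest ball about $\alpha$ which contains a double bond or a subdiagram $D_4$. Outside the types $B_3$, $C_3$, $D_4$, the subgroup $\bG_J$ is proper, and $(*)$ fails.

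In these three types, $(*)$ shows that no odd node lies on a double bond. This excludes $C_3$. If an end of mark $1$ in $B_3$ or $D_4$ is odd, then by parity so is another, and the path joining them violates $(*)$. There remains $D_4$ with label $1$ at the centre and label $2$ at one end. These two nodes violate $(*)$.

\medskip
{\bf Step 3.} In type $A_n$, the symmetry $v$ is trivial or a reflection of the cycle $\Delta$. If it is a reflection, apply $(*)$ to an odd node with its two neighbours. This gives $n=3$, and by Step 1 the labels are $(1,0,3,0)$. If $v=1$, then $L=PSU_{n+1}(3)$ and $g$ is diagonal in an orthonormal basis. Recall that $g$ is not exceptional. Lemma \ref{lem:alg}, applied to coordinate subspaces of dimensions $3$ and $4$, shows that $g$ has just two eigenvalues and that $n=3$.

In both cases $g$ has eigenvalues proportional to $1,1,i,i$, and its centralizer in $\bG$ is connected. So $g$ is $\bG^F$-conjugate to the element of $SO_5(3)$ with eigenvalues $i,-i,1,1,1$. This contradicts Lemma \ref{lem:alg}.
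\end{proof}

\begin{lemma}
The case of odd $p$ cannot occur.
\end{lemma}

\begin{proof}
Now $g$ induces a symmetry of order $2$ of the Dynkin diagram. Put $\mathbb C=C_\bG(g)^\circ$. By the Lang--Steinberg theorem, an $F$-stable $\mathbb C$-orbit of subgroups contains an $F$-stable subgroup.

In type $D_n$, $n\ge4$, the automorphism $g$ is induced by some $\hat g\in O_{2n}\setminus SO_{2n}$. (For $n=4$ use the $8$-dimensional module fixed by $g$; it is also fixed by $F$.) The eigenvalues $1,-1$ of $\hat g$ have odd multiplicities $a,b$, and each of $i,-i$ has multiplicity $c\ge1$. Consider the nondegenerate invariant planes $W$ with eigenvalues $\pm i$ if $c\ge2$, and $\pm1$ if $c=1$. They form one orbit under $SO_a\times SO_b\times GL_c$. Since $F(\hat g)=\pm\hat g$, one of the subgroups $SO(W^\perp)$ is $F$-stable. On $W^\perp$ the element $\hat g^2$ is not scalar, and $\hat g$ has at least three eigenvalues. A pseudoreflection of $GL_4$ has only two eigenvalues on the $6$-dimensional module. So we contradict Lemma \ref{lem:alg}.

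In type $A_{n-1}$, $g$ is given by a nondegenerate bilinear form $B$ on the natural module $V$. Then $t$ is induced by the map $\hat t$ with $B(y,x)=B(x,\hat ty)$. As $\hat t$ is conjugate to its inverse, the scalar $\hat t^2$ is $\pm1$. If $\hat t^2=-1$, the isometry group of $B$ is $GL_{n/2}$. If $\hat t^2=1$, then $V=V_+\perp V_-$ with $B$ symmetric on $V_+\ne0$ and alternating on $V_-\ne0$, and the isometry group is $O(V_+)\times Sp(V_-)$. The $g$-stable Levi subgroups of type $A_{n-2}$ correspond to the nondegenerate lines of $V_+$, which form one $\mathbb C$-orbit. If $\dim V_+\ge2$, then $g$ induces on each of them an outer automorphism of order $4$, contrary to Lemma \ref{lem:alg}.

In the remaining cases of type $A$, the group $C_\bG(g)$ is connected, being the isometry group modulo $\pm1$. It is also connected in type $E_6$, by \cite[Theorem 8.1]{St}, since $g$ inverts the centre of the simply connected cover and this centre has odd order.

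Let $\gamma$ be the standard graph automorphism commuting with $F$, and let $\bH=C_\bG(\gamma)^\circ$. This is an adjoint group of type $B$, $C$ or $F_4$. By \cite[Theorem 7.5]{St}, $g$ normalizes a Borel subgroup and a maximal torus in it, so $g$ is conjugate to $\gamma s$ with $s$ in a maximal torus of $\bH$. The element $s$ has order $4$ and is conjugate in $\bH$ to its inverse, so we may take $s\in\bH^F$. By connectedness, $g$ is $\bG^F$-conjugate to $\gamma s$. Lemma \ref{lem:alg} now forces $\bH^F=SO_3(3)$, which is excluded by Proposition \ref{prop:L33}.
\end{proof}

\subsection{} Let $p=2$, and let $L$ be classical with natural module $V$.

\begin{lemma}\label{lem:GL}
If $L=PSL_n^\epsilon(q)$, then $g\notin PGL_n^\epsilon(q)$.
\end{lemma}

\begin{proof}
Otherwise $g$ lifts to a unipotent matrix whose largest Jordan block has size $k\in\{3,4\}$. The Jordan form determines the class in $GL_n^\epsilon(q)$. If $\epsilon=+$, then $g$ acts with order $4$ on a subgroup $SL_k(2)$. So $L$ is $SL_3(2)\cong PSL_2(7)$ or $SL_4(2)\cong A_8$, both already excluded.

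Let $\epsilon=-$. Then $V$ is an orthogonal sum of Jordan blocks. A block of size $4$ lies in a subgroup $Sp_4(2)$, and a pair of blocks of size $3$ lies in a subgroup $SL_3(q^2)$. By Lemma \ref{lem:sec} there is thus one block $V_3$ of size $3$, and all others are smaller. If $q\ge4$, the same lemma gives $n=3$, and Lemma \ref{lem:inv}(c) applies with $r\mid q-1$.

So $q=2$ and $n\ge4$. Take a basis $e,u,f$ of $V_3$ with $(e,f)=(u,u)=1$ and all other products zero, such that
\[
ge=e,\qquad gu=u+e,\qquad gf=f+u+\omega e,\qquad \omega\in\F_4\setminus\F_2 .
\]
For isotropic $z$ let $T_z$ be the transvection with centre $z$, so that $t=T_e$. Two transvections commute if their centres are orthogonal, and otherwise their product has order $3$. Put $x=u+u'$ with $u'\in V_3^\perp$ nonisotropic. Then $s=T_xT_f$ is an involution, and $H=\gen{g,s}$ is solvable. It contains $T_f\in\gen{t,t^s}$, and hence $T_z$ for $z=e,f,x,gf,gx$.

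Consider the sequence $x,gf,f,gx$ if $(x,gx)=0$, and the sequence $e,gf,x,gx$ otherwise. In either sequence, two different vectors are nonorthogonal exactly when they are consecutive. The corresponding transvections satisfy the Coxeter relations of type $A_4$, so they generate $S_5$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:O}
$L$ is not $Sp_n(q)$, $n\ge4$, or $\Omega_n^\pm(q)$, $n\ge6$.
\end{lemma}

\begin{proof}
Every element of $Sp_n(q)$ lies in a subgroup $O_n^\pm(q)$. As $Sp_4(2)'$ has been treated, Lemma \ref{lem:sec} excludes the symplectic groups.

In the orthogonal case we may assume that $g\in O_n^\pm(q)$, using triality if necessary. The stabilizer of a nonsingular vector is $2\times Sp_{n-2}(q)$, so by Lemma \ref{lem:sec} every nonzero $e\in C_V(g)$ is singular. Since $L\ne\Omega_6^+(2)\cong A_8$, the same lemma shows that $t$ is trivial on $e^\perp/\gen e$. Hence $[V,t]$ is a plane containing $e$. Thus $\ker(g-1)\subseteq(g-1)^2V$, and the latter space has dimension $2$. As $n\ge6$, it follows that $g$ has exactly two Jordan blocks, both of size $3$. Then $g\in\Omega_6^\pm(q)\cong PSL_4^\pm(q)$, contrary to Lemma \ref{lem:GL}.
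\end{proof}

\begin{lemma}
$L$ is not $PSL_n^\epsilon(q)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:GL} and \ref{lem:O}, $n\ne4$ and $g$ is of graph type. If $\epsilon=+$, it is given by a bilinear form, and we define $\hat t$ as in odd characteristic. If $\epsilon=-$, it is induced by a semilinear isometry $\hat g$ of the hermitian form, and we put $\hat t=\hat g^2$. In both cases $\hat t$ is an isometry, and the scalar $\hat t^2$ equals its inverse, so $\hat t^2=1$.

Put $I=[V,\hat t]$. Then $I\subseteq I^\perp=C_V(\hat t)$. Choose a complement $W$ to $I$ in $I^\perp$. If $\epsilon=-$, choose it $\hat g$-invariant; this is possible because $\hat g$ is a semilinear involution on $I^\perp$. Then $W$ is nondegenerate, and $g$ induces an algebraic automorphism of order $4$ of $SL^\epsilon(W^\perp)$, where $\dim W^\perp=2\dim I$. The group $SL_2$ has no such automorphism in characteristic $2$, so $\dim I\ge2$. By Lemma \ref{lem:sec}, $W=0$, and so $n=2\dim I\ge6$.

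The $2$-element $g$ normalizes a Borel subgroup, and hence a parabolic subgroup with Levi factor of type $SL_{n-2}^\epsilon(q)$. By Lemma \ref{lem:alg}, $t$ lies in its unipotent radical. Then $\dim I\le2$, a contradiction.
\end{proof}

\subsection{} Let $p=2$, and let $L$ be of exceptional Lie type. Then $t\in L$. Recall that two long root subgroups generate a unipotent group or a group $SL_2$, which we call a long root $SL_2$.

\begin{lemma}
$L$ is not $G_2(q)$ or ${}^3D_4(q)$.
\end{lemma}

\begin{proof}
Here $g\in L$. The group $G_2(q)$, $q\ge4$, has two classes of involutions \cite{AS}. If $t$ is not a long root element, it inverts a torus of order $q^2-q+1$. This torus has index $6$ in its normalizer, and Lemma \ref{lem:inv}(c) applies to a prime $r>3$ dividing its order. If $t$ is a long root element, let $\mathbb Z\ni t$ and $\bX$ be opposite $F$-stable root subgroups. The group $\bH=\gen{\mathbb Z,\bX,\bX^g}$ is $g$-stable. On the $7$-dimensional Weyl module $V$ we have $\dim[V,\bH]\le6$, whereas $[V,\bG]=V$. So $\bH\ne\bG$, contrary to Lemma \ref{lem:alg}.

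The group ${}^3D_4(q)$ has three classes of elements of order $4$, with centralizers of orders $2q^8(q^2\pm q+1)$ and $q^6$, and its involution centralizers have order at least $q^{10}$ \cite{Sp}. The first two classes meet the subgroups $SL_3^\pm(q)$ of $G_2(q)$, and Lemma \ref{lem:sec} excludes them. For the solvable group $SU_3(2)$, note that some of its elements of order $4$ lie in $G_2(2)\setminus G_2(2)'$.

Let $T$ be a torus of order $q^4-q^2+1$. Its normalizer $N=T{:}4$ is the only maximal subgroup containing it \cite{Kl}. The involutions of $N$ are not long root elements, so its elements of order $4$ lie in the third class, and we may take $g\in N$. Lemma \ref{lem:inv}(a) gives $\cC\subseteq C_N(t)=\gen g$. But $|\cC|\ge q^4$.
\end{proof}

From now on $\bG$ is of type $F_4$, $E_6$, $E_7$ or $E_8$.

\begin{lemma}\label{lem:par}
If $g\in H\le G$ and $H$ normalizes a nontrivial $2$-subgroup of $L$, then $t\in O_2(H)$.
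\end{lemma}

\begin{proof}
By the Borel--Tits theorem, $H$ normalizes a proper parabolic subgroup $P$, and $g$ normalizes a Borel subgroup $B\le P$. Suppose that $t\notin O_2(P)$. Then $t$ acts nontrivially on a factor of $P$. By Lemma \ref{lem:alg} this factor is $A_1(2)\cong S_3$, and so $g$ cannot normalize it. Hence $L=E_6(2)$, and the node of this factor is moved by the graph symmetry. But then $t$ acts nontrivially on the factor of the $g$-invariant parabolic subgroup of type $A_5$ containing $B$, contrary to Lemma \ref{lem:alg}.
\end{proof}

\begin{lemma}
The types $F_4$, $E_6$, $E_7$, $E_8$ cannot occur.
\end{lemma}

\begin{proof}
Each class of involutions of $L$ contains a product of root elements taken from commuting root subgroups $SL_2$; see \cite{AS}, \cite[Chapter 22]{LS}. So $t$ normalizes, and does not centralize, an $F$-stable long root $SL_2$, say $\bA$. (In $F_4$ we may first have to apply a graph automorphism.) Write $\bA=\gen{\bX,\bX^t}$ with $\bX$ an $F$-stable root subgroup, and take $1\ne s\in\bX^F$.

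The group $\bD=\gen{\bA,\bA^g}$ is stable under $F$ and $g$. Since $t$ inverts an element of order $3$ in $\bA^F$, Lemma \ref{lem:par} shows that $(\bD\cap L)\gen g$ normalizes no nontrivial $2$-subgroup of $L$. So $\bD$ is semisimple. Moreover, $g$ normalizes a Sylow $2$-subgroup of $C_L(\bD)$, which must be trivial. Therefore
\begin{equation}\label{eq:torus}
C_\bG(\bD)^\circ\text{ is a torus}.
\end{equation}
On the module of dimension $26$, $27$, $56$ or $248$, the fixed space of $\bA$ has dimension at least $14$, $15$, $32$ or $133$, respectively. So $\bD$ fixes a nonzero vector, and $\bD\ne\bG$.

Let $\bD_1$ be a simple factor of $\bD$ not centralized by $s$, and choose $x\in\bD_1$ with $ss^x$ of odd order $>1$. Then $\gen{\bX,\bX^x}\cong SL_2$ is simple and meets $\bD_1$ nontrivially. Hence $\bX\le\bD_1$, and so $\bA\le\bD_1$. Thus either $\bD=\bA\times\bA^g$ or $\bD$ is simple. In the first case $C_\bG(\bD)$ contains a subgroup of type $C_2$, $A_3$, $D_4$ or $D_6$, contrary to \eqref{eq:torus}.

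So $\bD$ is simple. By Lemma \ref{lem:alg}, $q=2$ and $\bD$ is of type $A_1$, $A_2$ or $G_2$. The square $t$ acts on $\bD$ as an involution $t'\in\bD^F$, and $t'$ is conjugate to $s$. This is clear in types $A_1$ and $A_2$. In type $G_2$ both lie in $G_2(2)'$, which has one class of involutions: indeed, $t'$ is a square, and the involutions outside $G_2(2)'$ invert elements of order $7$, which $s$ does not.

Now $C_\bG(\bD)$ contains $C_\bG(\bX)\cap C_\bG(\bX^g)\cap C_\bG(t')$. Each of these three centralizers has codimension $16$, $22$, $34$ or $58$, according to the type. So $\dim C_\bG(\bD)$ is at least $4$, $12$, $31$ or $74$, which is at least the rank of $\bG$. By \eqref{eq:torus}, $\bD$ centralizes a maximal torus. This is absurd.
\end{proof}

This completes the proof of Theorem \ref{th:gen}. \qed

\section{Case ${}^2F_4$}\label{sec:F4}

Let $L={}^2F_4(q)'$, $q=2^{2m+1}\ge2$. Then $G\le{}^2F_4(q)$. We use the following facts from \cite{Sh}, \cite{Ma} and, for $q=2$, \cite{At}.

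The group ${}^2F_4(q)$ contains $S_1\times S_2$, where $S_j\cong{}^2B_2(q)$ is the fixed point group of a subgroup $B_2$, and each $S_j$ is the centralizer of the other. An element of order $5$ in $S_1$ has centralizer $T_1\times S_2$ with $T_1<S_1$ cyclic, and symmetrically for $S_2$. There are two classes of involutions, represented by $t_1$ and $t_1t_2$ with $t_j\in S_j$. Their centralizers are not $2$-groups and have no nontrivial normal subgroups of odd order. The involution $t_1t_2$ inverts a cyclic torus $T$ of order $q^2+q+1+\sqrt{2q}(q+1)$, all of whose solvable overgroups lie in its normalizer $T{:}12$. If the radical of a maximal subgroup of $G$ has order divisible by $5$, then this subgroup has a normal abelian Sylow $5$-subgroup of rank $2$, or $q=2$ and it is the centralizer of an involution.

\begin{proof}[End of the proof of Theorem \ref{th:four}]
First, $|\cC|>2$. For $q=2$ this holds because $|C_L(t)|\ge1536$ and $|C_L(g)|\le640$. If $q\ge8$ and $|\cC|\le2$, then $g$ centralizes an element $z\ne1$ of odd order in $C_L(t)$, and the reductive group $C_\bG(z)$ contradicts Lemma \ref{lem:alg}.

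If $t=t_1t_2$, then by Lemma \ref{lem:inv}(a) the set $\cC$ lies in the centralizer of $t$ in $T{:}12$. This centralizer is cyclic, so $|\cC|\le2$. Hence we may assume that $t=t_1$. Let $y\in S_1$ be of order $5$ and inverted by $t$. We claim that $A$ normalizes $Y=\gen{y,c}$ for some $c\in S_2$ of order $5$.

Let $q\ge8$. By Lemma \ref{lem:sec}, $g$ does not normalize $S_1$, so it does not normalize $\gen y$. For $g_1\in\cC$, take a maximal subgroup $M\ge\gen{g,g_1,y}$. By Lemma \ref{lem:inv}(b), $\gen{y,y^g}=\Omega_1(O_5(M))$. This group of order $25$ lies in $T_1\times S_2$ and is normalized by every $g_1$, as claimed.

Let $q=2$, and take any $c\in S_2$ of order $5$. Then $Y$ is the only Sylow $5$-subgroup containing $y$, and the only one containing $c$. For $g_1\in\cC$, Lemma \ref{lem:inv} shows that $\gen{g_1,g_1^c,y}$ normalizes $Y$ or centralizes an involution $s\in S_2$. In the latter case $g_1$ centralizes $c\in\gen{s,s^{c^{-1}}}$, and again normalizes $Y$. The claim follows.

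Since $c\in C_G(t)$ normalizes $A$, we get $[A,c]\le A\cap Y\le O_5(C_G(t))=1$. So $A$ centralizes $c$ and normalizes $S_1$. For $q\ge8$ this contradicts Lemma \ref{lem:sec}. For $q=2$ it puts $\cC$ in the cyclic group $C_{S_1}(t)$, so $|\cC|\le2$, a final contradiction.
\end{proof}

\section{Elements of orders 6, 8 and 9}\label{sec:689}

We drop (MC) and prove Theorem \ref{th:689}. Let $g$ be a pairwise solvable automorphism of a simple group $L$, and put $G=L\gen g$.

\begin{lemma}
The order of $g$ is not $8$.
\end{lemma}

\begin{proof}
Otherwise, by Theorem \ref{th:four}, $L=PSU_n(3)$ and $g^2$ is induced by a pseudoreflection with some centre $v$. A semilinear map cannot commute with $g^2$, so $g$ lifts to an isometry $\hat g$ with $\hat gv=v$ and $\hat g^2=\pm i$ on $v^\perp$. The two eigenspaces of $\hat g$ in $v^\perp$ are totally isotropic and dual to each other. Passing to the sum of $\gen v$ and an invariant hyperbolic plane, we may assume that $n=3$.

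Now $g^2$ fixes all four isotropic points of $v^\perp$, and $g$ moves two of them. Let $U$ be the Sylow $3$-subgroup fixing a moved point. Then $g^2$ acts on $U/\Phi(U)\cong\F_9$ as $\pm i$, so $g^4$ inverts some $y\in U\setminus\Phi(U)$. By Lemma \ref{lem:key}(b), $\gen{g,y}$ is solvable. But it contains $U=\gen{y,y^{g^2}}$, and $\gen{U,U^g}=L$.
\end{proof}

Suppose now that $g$ has order $6$ or $9$, and let $u\in\gen g$ have order $3$. By Theorem \ref{th:odd}, $u$ is exceptional. If $g$ has order $6$, put $j=g^3$.

\begin{lemma}\label{lem:E1}
The element $u$ is not of type {\rm(E1)}.
\end{lemma}

\begin{proof}
We may assume that $Z=\gen u$ is a long root subgroup. Put $Q=O_3(N_L(Z))$. Then $Q'=Z$ is central in $Q$, and $Q$ is extraspecial unless $L=G_2(3)$. The group $Q$ permutes transitively the subgroups $K=\gen{u,u^x}\cong SL_2(3)$, $x\in G$. The central involution $z_K$ of $K$ inverts $Q/Z$, and all the $z_K$ lie in one coset of $Q$.

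We claim: \emph{if $H\le G$ is solvable and contains some such $K$, then there is a homomorphism from $C_H(u)$ to a group of order $3$ which is nontrivial on $u$.}

Work in $\overline H=H/O_3(H)$. Here $\bar u\ne1$ acts nontrivially on the Fitting subgroup, which is a $3'$-group. Let $x$ lie in this subgroup with $w=[\bar u,x]\ne1$. Then $\gen{\bar u,\bar u^x}$ is the isomorphic image of some $K$. So $\gen{w,w^{\bar u}}\cong Q_8$ and $[w,w^{\bar u}]=\bar z_K$. The involutions $\bar z_K$ arising in this way lie in $O_2(\overline H)$, and the product of any two is a $3$-element. So they are all equal, say to $\bar z$.

Let $R$ be a critical subgroup of $O_2(\overline H)$ \cite[Theorem 5.3.11]{Go}. Thus $R$ is characteristic, $R/Z(R)$ is elementary abelian, and $\bar u$ acts nontrivially on $R$. By the previous paragraph, $W=[R/Z(R),\bar u]\ne1$, and $w\mapsto[w,w^{\bar u}]$ is an anisotropic quadratic form $W\to\gen{\bar z}\cong\F_2$. Hence $|W|=4$, and the action of $C_H(u)$ on $W$ proves the claim.

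By Lemma \ref{lem:key}(b), $H=\gen{g,g^c,K}$ is solvable for every $K$ and every $c\in Q$. If $g$ has order $9$, then $u$ is a cube in $C_H(u)$, contrary to the claim.

Let $g$ have order $6$. The number of subgroups $K$ is odd, so $j$ normalizes one of them, say $K_0$. The group $[Q,j]$ is nonabelian. Indeed, for $G_2(3)$ we have $j\in z_{K_0}Q$. Otherwise $j$ acts nontrivially on the extraspecial group $Q$ \cite[Corollary 3.1.4]{GLS} and centralizes $Z$. So $j$ inverts two noncommuting elements $a,c\in Q$. Take $K=K_0^a$. Then $H$ contains $jj^c=c^2$ and $z_Kz_K^j\in a^{-4}Z$. Thus $a,c\in C_H(u)$ and $u\in C_H(u)'$, again contrary to the claim.
\end{proof}

\begin{lemma}
The element $u$ is not of type {\rm(E2)}.
\end{lemma}

\begin{proof}
Lemma \ref{lem:E1} covers $PSU_4(2)$, so let $n\ge5$. As before, $g$ lifts to an isometry fixing the centre $v$ of $u$. If $g$ has order $9$, then $v^\perp$ is an orthogonal sum of irreducible $3$-spaces. If $g$ has order $6$, it is an orthogonal sum of Jordan blocks of $j$ of sizes $1$ and $2$. Passing to an invariant nondegenerate subspace, we arrive either at the case $n=4$, or at the case where $n=5$ and $j$ has two blocks of size $2$.

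In the latter case $j$ lies in a subgroup $SL_2(4)$ preserving a decomposition $v^\perp=E\oplus E'$ into totally isotropic planes. It inverts an element $c$ of order $5$ of this subgroup. Choose an isotropic $e\in v^\perp$ outside $E\cup E'$. There is a unipotent element $y$ with $yv=v+e$ and $\gen{u,y}\cong SL_2(3)$, given by the formulas in Lemma \ref{lem:GL}. By Lemma \ref{lem:key}(b), $H=\gen{g,g^c,y}$ is solvable.

The group $H$ contains $c$ and a pseudoreflection with centre $v+e$. The $\gen c$-modules $\gen v$, $E$, $E'$ are irreducible and pairwise nonisomorphic, so $H$ is irreducible. But the irreducible maximal subgroups of $PSU_5(2)$ are $3^4{:}S_5$ and $PSL_2(11)$, and neither contains $Q_8$.
\end{proof}

\begin{lemma}
The element $u$ is not of type {\rm(E3)}.
\end{lemma}

\begin{proof}
We have $C_{\Aut L}(u)=\gen u\times G_2(q)$, so $g$ has order $6$ and $j\in G_2(q)$. The triality $u$ permutes cyclically three commuting subgroups $SL_2(q)$, whose diagonal is a short root $SL_2(q)$ of $G_2(q)$. Let $w$ be an element of order $3$ in this diagonal. A computation in the wreath product shows that $uw$ is conjugate to $u$. If $q=3$, or if $q=2$ and $j\in G_2(2)'$, we may assume that $j$ commutes with $w$. Then $g$ induces an automorphism of order $6$ of the simple group $C_L(uw)'\cong G_2(q)'$. This is excluded by Theorem \ref{th:odd} and Lemma \ref{lem:E1}.

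So $q=2$ and $j\notin G_2(2)'$. Then $j$ inverts an element $c\in G_2(2)$ of order $7$. In the same wreath product choose an involution $y$ with $\gen{u,y}\cong A_4$. The group $H=\gen{g,g^c,y}$ is solvable and contains $c$. Let $N\le L$ be a minimal normal subgroup of $H$. Proper $u$-invariant parabolic subgroups have order prime to $7$, so $N$ is not a $2$-group. Since $|L|=2^{12}\cdot3^5\cdot5^2\cdot7$ and $C_L(c)=\gen c$, it follows that $N=\gen c$. Thus $y$ lies in $N_L(\gen c)=7{:}6\le G_2(2)$ and commutes with $u$, a contradiction.
\end{proof}

This proves Theorem \ref{th:689}, and with it Theorem \ref{th:main} and its corollaries. \qed

\end{document}
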